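# Total dominating sequences in regular graphs: the bound 8n/(5k)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a connected $k$-regular graph of order $n$ has Grundy total domination number at least $8n/(5k)$, unless it is a blow-up of one of seven small graphs. The previous general bound was $n/(k-1)+O(1)$. For every even $k\ge4$, infinitely many graphs attain the new bound.

## 1. Introduction

The *Grundy total domination number* $\gamma^t_{\rm gr}(G)$ is the maximum length of a sequence of vertices in which each vertex has a neighbour not adjacent to any earlier vertex. Brešar, Henning and Rall [3] proved that every connected $k$-regular graph $G\ne K_{k,k}$ of order $n$, with $k\ge3$, satisfies

$$\gamma^t_{\rm gr}(G)\ge \frac{n+\lceil k/2\rceil-2}{k-1}\quad(G\text{ not bipartite}),\qquad \gamma^t_{\rm gr}(G)\ge \frac{n+2\lceil k/2\rceil-4}{k-1}\quad(G\text{ bipartite}).$$

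To my knowledge this is still the best general bound. The parameter equals the uniquely restricted matching number [7] of the bipartite double cover of $G$. In that setting a theorem of Baste, Rautenbach and Sau [1] gives the same coefficient $1/(k-1)$. For graphs without 4-cycles, results of Fürst and Rautenbach [5, 6] give $2n/k-O(1)$.

We improve the general coefficient for every $k\ge3$, and determine it for every even $k\ge 4$. A *blow-up* of a graph replaces its vertices by nonempty independent sets, possibly of different sizes, and its edges by complete bipartite graphs. Let $Q_3$ be the cube, and let $SK_4$ be $K_4$ with every edge subdivided once.

**Theorem 1.** A connected $k$-regular graph $G$ of order $n$, with $k\ge 1$, satisfies
$$\gamma^t_{\rm gr}(G)\ge\frac{8n}{5k}$$
if and only if it is not a blow-up of $K_2,K_3,K_4,C_6,Q_3,C_8$ or $SK_4$. In particular, the bound holds whenever $n>4k$.

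**Theorem 2.** For every even $k\ge4$ and every $m\ge1$, there is a connected bipartite $k$-regular graph of order $n=5mk$ with $\gamma^t_{\rm gr}=8n/(5k)$. There is also a non-bipartite one with $\gamma^t_{\rm gr}\le 8n/(5k)+2$.

For $k\ge3$ and $n>4k$, the bound of Theorem 1 is strictly larger than both bounds of [3]. I do not determine the best coefficient for odd $k$.

The main work is the next theorem. In a bipartite graph $H$, call the two sides *rows* and *columns*. Let $\rho(H)$ be the maximum length of a sequence of rows in which each row has a neighbour not adjacent to any earlier row.

**Theorem 3.** Let $H$ be a connected $k$-regular bipartite graph with $N$ columns. Then $\rho(H)\ge 8N/(5k)$, unless $H$ is a blow-up of $K_2,C_6,Q_3,C_8$ or $SK_4$.

We call these blow-ups *exceptional*.

**Consequences.**

1. Problems 3 and 4 of [3] ask for the connected cubic graphs with $\gamma^t_{\rm gr}=n/2$ and the connected 4-regular graphs with $\gamma^t_{\rm gr}=n/3$. Such graphs must be among the exceptions in Theorem 1, so the table in Section 2 solves both problems. The cubic graphs are $K_4$, $Q_3$, and the blow-up of $C_8$ with sizes $1,1,2,2,1,1,2,2$. The 4-regular graphs are the blow-ups of $K_3$ and $C_6$ with all sizes 2.

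2. A total dominating sequence gives a nonsingular triangular submatrix of the adjacency matrix (see [8]). So, apart from the exceptions, the adjacency matrix has rank at least $8n/(5k)$ over every field. For regular graphs with $k\ge 3$ this improves the real-rank bound $(n-2)/(k-1)$ of Wang and Guo [9].

3. Applying Theorem 3 to closed neighbourhoods shows that the ordinary Grundy domination number is at least $8n/(5(k+1))$ when $n>2(k+1)$. For $k\ge5$ this improves the coefficient $1/(k-1)$ of Brešar and Brezovnik [2].

## 2. Deduction of Theorems 1 and 2

**Proof of Theorem 1.** Blowing up does not change $\gamma^t_{\rm gr}$. The $k$-regular blow-ups of the seven graphs have the following parameters, so all of them violate the bound.

| | $K_2$ | $K_3$ | $K_4$ | $C_6$ | $Q_3$ | $C_8$ | $SK_4$ |
|---|---|---|---|---|---|---|---|
| $n/k$ | 2 | 3/2 | 4/3 | 3 | 8/3 | 4 | 4 |
| $\gamma^t_{\rm gr}$ | 2 | 2 | 2 | 4 | 4 | 6 | 6 |

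Conversely, if $G$ is bipartite, apply Theorem 3 with each side as the rows and concatenate the two sequences.

If $G$ is not bipartite, its bipartite double cover $H$ is connected and $\rho(H)=\gamma^t_{\rm gr}(G)$. If the bound fails, then $H$ is exceptional, so $\gamma^t_{\rm gr}(G)\le3$. A connected graph that is not complete multipartite has an edge and a vertex at distance two from that edge. It therefore contains an induced $P_4$ or an induced triangle with a pendant edge, and each of these has $\gamma^t_{\rm gr}=4$. So $G$ is a regular complete $t$-partite graph. Then $n/k=t/(t-1)$ and $\gamma^t_{\rm gr}(G)=2$, and the bound fails only for $t\le4$. ∎

**Proof of Theorem 2.** Write $k=2\ell$. For $i\in\mathbb Z_{2m}$, put $b_i=1$ if $i$ is odd and $b_i=\ell-1$ if $i$ is even. Take disjoint sets of columns $A_i,B_i,C_i$ of sizes $k-b_i,b_i,b_i$. For each $i$ take

- $\ell$ rows with neighbourhood $A_i\cup B_i$;
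- $\ell$ rows with neighbourhood $A_i\cup C_i$;
- $b_i$ rows with neighbourhood $B_i\cup C_i\cup B_{i+1}\cup C_{i+1}$.

Since $b_i+b_{i+1}=\ell$, the graph is $k$-regular. It is connected and has order $5mk$. Over $\mathbb F_2$, each row of the third kind is a sum of four rows of the first two kinds. So the adjacency matrix has rank at most $8m$, and $\gamma^t_{\rm gr}\le8m$. Theorem 1 gives equality.

Now take edges $rc$ and $r'c'$ with $c\in A_1$ and $c'\in A_2$, and replace them by $rr'$ and $cc'$. The deleted edges lie on disjoint 4-cycles, so the new graph is connected and non-bipartite. Over $\mathbb F_2$ the adjacency matrix changes by that of a 4-cycle, which has rank 2. ∎

The rest of the paper proves Theorem 3. Fix a non-exceptional $H$.

## 3. Preliminaries

We regard a row as the set of columns adjacent to it; different rows may be equal as sets. The *weight* of a set $A$ of rows, or of columns, is
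$$\|A\|=8|A|/k.$$
Every row thus has weight 8, and we must show that $5\rho(H)$ is at least the total weight of the columns.

Let $X(c)$ be the set of rows containing the column $c$, and $X(A)$ the set of rows meeting $A$. Then $\|X(c)\|=8$. Columns $c,c'$ are *twins* if $X(c)=X(c')$; by regularity, $X(c)\subseteq X(c')$ suffices. A *class* is an equivalence class of twins.

Let $U$ be a set of columns. The *trace* of a row $r$ on $U$ is $r\cap U$. A set of rows is *independent on $U$* if it can be ordered so that each row contains a column of $U$ lying in no earlier row. Let $\rho(X|U)$ be the largest size of such a subset of $X$.

Borrowing a term from coding theory [4], a *stopping set on $U$* is a nonempty set of rows such that no column of $U$ lies in exactly one of them. We use the following elementary facts freely.

- A set is independent if and only if it contains no stopping set. (Build the order backwards.)
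- The traces of a stopping set cover their union at least twice.
- Two rows with distinct nonempty traces are independent.
- A maximal independent subset of $X$ covers $U\cap\bigcup X$.

The constant $8/5$ arises as follows. A minimal stopping set of $m$ rows covers weight at most $4m$ and contains $m-1$ independent rows, and $5(m-1)\ge4m$ for $m\ge5$. The difficulty lies in the smaller stopping sets.

A column $c$ *splits* a set $\Delta$ of columns if $\Delta$ has a partition into two nonempty parts such that every row through $c$ contains one of the parts.

**Lemma 4.** Suppose that $c$ and $c'$ lie in no common row and that both split $\Delta$. Then there are $h,h'\in\Delta$, separated by both partitions, such that $X(h)$ and $X(h')$ partition $X(c)\cup X(c')$.

*Proof.* Any two partitions of a set into two nonempty parts separate some common pair $h,h'$. Each of the $2k$ rows of $X(c)\cup X(c')$ contains $h$ or $h'$, and each of these two columns lies in exactly $k$ rows. ∎

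### Frames and blocks

A *2-frame* is a set $F$ of $t\in\{3,4\}$ columns such that every row meeting $F$ contains exactly $t-1$ of them. Then $\|X(F)\|=8t/(t-1)$, and all $(t-1)$-subsets of $F$ occur as traces.

A *3-frame* is a set $F$ of four columns such that every row meeting $F$ contains exactly two of them, and these pairs form a connected graph $T$ on $F$. Then $\|X(F)\|=16$. By regularity, complementary pairs occur equally often, so $T$ is $C_4$ or $K_4$.

The *type* of a row in $X(F)$ is its trace on $F$. A *block of rank $d\in\{2,3\}$* is a pair $(F,K)$ such that $F$ is a $d$-frame and, with $X=X(F)$,
$$F\subseteq K\subseteq\bigcup X,\qquad \rho(X|K)=d,\qquad \|K\|>5d.$$
Put $\eta=\|X\|-\|K\|$, and put $y(r)=\|r\setminus K\|$ for $r\in X$. A column $c\in K$ is *saturated* if $X(c)\subseteq X$.

**Lemma 5.** Every block has the following properties.

(i) Rows of the same type have the same trace on $K$, and hence the same value of $y$.

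(ii) If $d=2$, all columns of $K$ are saturated, and the sum of $y$ over the $t$ types is $(t-1)\eta$.

(iii) If $d=3$, the sum of $y$ over the edges of any 4-cycle of $T$ is at most $2\eta$, and the unsaturated columns have total weight at most $\eta$.

(iv) $\eta>0$.

*Proof.* (i) Every row of $X$ begins a sequence of $d$ rows independent on $F$. Two rows of one type with different traces on $K$ could both be placed at the start of such a sequence, giving $\rho(X|K)>d$.

(ii) Any two types cover $K$. So each column of $K$ lies in at least $t-1$ types, and is therefore a twin of a column of $F$. The sum of $y$ is $8t-(t-1)\|K\|=(t-1)\eta$.

(iii) The types in a spanning tree of $T$ are independent, so they cover $K$. Hence the types containing a given column include an edge cut of $T$. In particular, a 4-cycle covers $K$ twice, so its sum of $y$ is at most $32-2\|K\|=2\eta$.

A column whose cut is a star is a twin of a column of $F$, and so is saturated. Any other cut consists of all edges of $T$ outside a perfect matching of the complete graph on $F$. For an unsaturated column, the rows with types in its cut have weight less than 8. So the rows with types in the corresponding matching $M_0$ have weight more than 8.

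No column lies in all the latter rows. Hence the cut of every column is a star or $T-M_0$. Two rows whose types form a perfect matching of $T$ other than $M_0$ therefore cover $K$, and both contain every unsaturated column. So the unsaturated weight is at most $16-\|K\|=\eta$.

(iv) By (ii) and (iii), $\eta\ge0$. If $\eta=0$, then $y=0$ and all columns of $K$ are saturated, so $X\cup K$ is all of $H$. We show that $H$ is then exceptional.

- If $d=2$, then $H$ is a blow-up of $C_6$ or $Q_3$.
- If $d=3$, every column lies in exactly two types of each 4-cycle. For $T=K_4$ this forces every cut to be a star, so $H$ is a blow-up of $SK_4$. For $T=C_4$, one row of each type gives a 3-frame with rows and columns interchanged, so $H$ is a blow-up of $C_8$ or $SK_4$. ∎

### Prices

The *price* of a block is the number $p>0$ with $(1+p)\eta=\|X\|-5d$. Explicitly,
$$(1+p)\eta=\begin{cases}2&d=2,\ t=3,\\ 2/3&d=2,\ t=4,\\ 1&d=3.\end{cases}\tag{1}$$

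A class $V$ is *heavy* if $\|V\|\ge5$. No row meets two heavy classes. Also $\|V\|<8$, since $H\ne K_{k,k}$. The *price* of $V$ is the number $p\ge0$ with $(1+p)(8-\|V\|)=3$.

## 4. An extremal state

For a set $B$ of columns, let $I(B)$ be the set of rows contained in $B$. Counting edges gives $\|I(B)\|\le\|B\|$. Hence
$$\Phi_p(B)=5\rho(I(B)|B)-\|B\|-p\bigl(\|B\|-\|I(B)\|\bigr)$$
does not decrease when $p$ decreases.

A *state* is a triple $(p,B,\mathcal A)$ with the following properties, where $U$ denotes the set of columns outside $B$.

- **(S1)** The number $p$ is zero or a price, $B$ is a union of rows, and $\Phi_p(B)\ge0$.
- **(S2)** $\mathcal A$ is a set of heavy classes in $U$, each of price at least $p$. Every $V\in\mathcal A$ has $\rho(X(V)|U)=2$. There are pairs of rows $P_V\subseteq X(V)$ such that $\bigcup_{V\in\mathcal A}P_V$ is independent on $U$.
- **(S3)** Every heavy class in $U$ of price greater than $p$ belongs to $\mathcal A$. No block with $K\subseteq U$ has price greater than $p$.

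A state exists: take $B=\mathcal A=\emptyset$ and the largest allowed $p$. **Fix a state with $p$ minimum, then $B$ maximal, then $\mathcal A$ maximal.** We shall show that $p=0$ and $U=\emptyset$. Then (S1) is the assertion of Theorem 3.

From now on, traces, independence and stopping sets refer to $U$ unless stated otherwise. For a set $X$ of rows with nonempty traces, write
$$U_X=U\cap\bigcup X,\qquad \rho(X)=\rho(X|U),\qquad \operatorname{cost}(X)=(1+p)\|U_X\|-p\|X\|.$$
Concatenating sequences gives
$$\Phi_p(B\cup U_X)\ge\Phi_p(B)+5\rho(X)-\operatorname{cost}(X).\tag{2}$$

We define a second additive weight $z$ on $U$. A heavy class $V$ of price at least $p$ receives $z(V)=(1+p)\|V\|-8p$, shared equally among its columns. On all other columns, $z=(1+p)\|\cdot\|$. For such a class $V$ and any $r\in X(V)$,
$$z(V)\ge5,\qquad z(r\cap U)\le8,\qquad z((r\cap U)\setminus V)\le3.\tag{3}$$
In particular, $0\le z\le(1+p)\|\cdot\|$ everywhere.

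For $J\subseteq\mathcal A$, put $X_J=\bigcup_{V\in J}X(V)$, $P_J=\bigcup_{V\in J}P_V$ and $U_J=U_{X_J}$. Write $U_V$ for $U_{\{V\}}$. Then $P_J$ covers $U_J$, and $\operatorname{cost}(X_J)=z(U_J)$. On any set of columns containing the classes of $J$, a stopping set inside $P_J$ is a union of whole pairs.

**Lemma 6.** Every nonempty $J\subseteq\mathcal A$ satisfies $z(U_J)>10|J|$. For $V\in\mathcal A$, the rows of $X(V)$ have exactly two traces, and $z(U_V)\le11$. The symmetric difference $\Delta_V$ of these traces meets both of them and satisfies $z(\Delta_V)>4$.

*Proof.* Choose a nonempty $J$ maximizing $10|J|-z(U_J)$, and suppose this value is nonnegative. Every nonempty $J'\subseteq\mathcal A\setminus J$ has $z(U_{J'}\setminus U_J)\ge10|J'|>8|J'|$. By (3), $P_{J'}$ is not a stopping set on $U\setminus U_J$. Together with (2), this shows that $(p,B\cup U_J,\mathcal A\setminus J)$ is a state, contradicting the maximality of $B$.

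Any two distinct traces of $X(V)$ cover $U_V$. Three distinct traces would thus give $2z(U_V)+z(V)\le24$, which is impossible. Finally, (3) gives $z(U_V)\le11$ and $z(\Delta_V)\ge2z(U_V)-16>4$. Each trace contributes at most 3 to $z(\Delta_V)$, so both meet $\Delta_V$. ∎

Call a nonempty set $X$ of rows with nonempty traces *closed* if, for each $V\in\mathcal A$, it contains $X(V)$ or is disjoint from $X(V)$. The next lemma bounds the damage done to the pairs $P_V$ by covering $U_X$.

**Lemma 7.** Let $X$ be closed, and let $\mathcal A'$ consist of the classes of $\mathcal A$ disjoint from $U_X$. Let $P_J$ be the union of all stopping sets on $U\setminus U_X$ contained in $P_{\mathcal A'}$. Put $\kappa=z(U_J\cap U_X)$ and $\omega=z(U_J\setminus U_X)$. Then:

(i) $5\rho(X\cup X_J)<\operatorname{cost}(X\cup X_J)=\operatorname{cost}(X)+\omega$;

(ii) $2\omega+\sum_{V\in J}z(U_V\cap U_X)\le16|J|$;

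(iii) if $J\ne\emptyset$, then $\kappa>4|J|$ and $\omega<6|J|$;

(iv) $5\rho(X)<\operatorname{cost}(X)+|J|$.

*Proof.* The equality in (i) follows from the definitions. The set $P_J$ is empty or is itself a stopping set on $U\setminus U_X$. The set $P_{\mathcal A'\setminus J}$ is independent on $U\setminus(U_X\cup U_J)$, because a stopping set there could be added to $P_J$. So if the inequality in (i) failed, (2) would make $(p,B\cup U_X\cup U_J,\mathcal A'\setminus J)$ a state with larger $B$.

Part (ii) follows from (3), since $P_J$ covers $U_J\setminus U_X$ twice. It implies $2\omega+\kappa\le16|J|$. If $J\neq\emptyset$, Lemma 6 gives $\omega+\kappa>10|J|$, and (iii) follows.

Appending one row for each $V\in J$ gives $\rho(X\cup X_J)\ge\rho(X)+|J|$. So (i) and (iii) imply (iv). ∎

**Lemma 8.** Let $V\in\mathcal A$ and $w\in U\setminus U_V$. Suppose that the rows through $w$ have at least two traces, that none of them contains $\Delta_V$, and that $\rho(X(V)\cup X(w))\le3$. Then there is a 3-frame $F\subseteq U_V\cup\{w\}$ with $X(F)=X(V)\cup X(w)$.

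*Proof.* If $r,s\in X(w)$ have different traces, then $\Delta_V\subseteq r\cup s$. Otherwise both rows of $P_V$ could be appended to $r,s$, giving four independent rows. Fixing $r$, we see that $w$ splits $\Delta_V$ into $\Delta_V\cap r$ and $\Delta_V\setminus r$.

Any $v\in V$ also splits $\Delta_V$, by the two traces of $X(V)$. Take $h,h'$ from Lemma 4. Every row meeting $F=\{v,w,h,h'\}$ contains exactly two of its columns. Both $\{v,h\}$ and $\{v,h'\}$ occur as types, so the graph of types is connected. ∎

## 5. The parameter $p$ is zero

**Lemma 9.** No block $(F,K)$ with $K\subseteq U$ has price $p$.

*Proof.* Suppose that such a block exists, of rank $d$, and let $X=X(F)$. By Lemma 5 and (1):

- if $d=2$, every row of $X$ has $(1+p)y\le4$, and there are no unsaturated columns;
- if $d=3$, every row of $X$ has $(1+p)y\le2$, and the unsaturated columns have weight at most $1/(1+p)$.

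So a heavy class lying in a row of $X$ contains a saturated column of $K$. Hence $X$ is closed.

We claim that for some integer $j$ with $d\le j\le\rho(X)$,
$$(1+p)\|U_X\setminus K\|\le4(j-d).\tag{4}$$
If $U_X=K$, take $j=d$. Otherwise choose $c\in U_X\setminus K$. Then $\rho(X|K\cup\{c\})>d$, since otherwise $(F,K\cup\{c\})$ would be a block of greater price, contrary to (S3).

Any $d+1$ rows of $X$ independent on $K\cup\{c\}$ include $d$ rows independent on $K$, so they cover $K$. By Lemma 5(i), they include at most two rows of each type. We can choose them with $(1+p)\sum y\le4$, as follows.

- *$d=2$, $t=4$.* The sum of $(1+p)y$ over all types is 2, so any choice works.
- *$d=2$, $t=3$.* The column $c$ is not a twin of a column of $F$, so it lies in all rows of at most one type. We can therefore choose one row of each type so that exactly one of them contains $c$. These rows are independent, and the sum is 4.
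- *$d=3$.* Divide the four rows into two pairs, each with distinct types. Any two edges of $T$ lie on a common 4-cycle, so each pair contributes at most 2.

Extend these rows to a maximal independent subset of $X$, of size $j$. Each added row has $(1+p)y\le4$, which proves (4).

Since the block has price $p$, we have $(1+p)\|K\|-p\|X\|=5d$. So $\operatorname{cost}(X)\le5d+4(j-d)$.

Apply Lemma 7. The rows of $X_J$ lie outside $X$, so they avoid the saturated columns. Thus $\kappa\le4(j-d)+1$, and Lemma 7(iii) gives $|J|\le j-d$. Lemma 7(iv) now gives $5j<5d+5(j-d)$, a contradiction. ∎

**Lemma 10.** Every heavy class $W\subseteq U$ of price $p$ belongs to $\mathcal A$.

*Proof.* Suppose not. The set $X=X(W)$ is closed. Put $j=\rho(X)$, $Y=U_X\setminus W$ and $u=z(Y)$. Then $z(W)=5$, $u\le3j$ and $\operatorname{cost}(X)=5+u$.

Apply Lemma 7. We have $4|J|\le\kappa\le u$, and so
$$5j<5+u+|J|\le5+15j/4.\tag{5}$$
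Hence $j\le3$.

*Case $j=1$.* All rows of $X$ have the same trace, whose columns are therefore twins. So $u=0$ and $J=\emptyset$, contradicting (5).

*Case $j=2$.* Choose an independent pair $P_W\subseteq X$. By the maximality of $\mathcal A$, the set $P_W\cup P_{\mathcal A}$ contains a stopping set. It has the form $P_W\cup P_{J_0}$ with $J_0\ne\emptyset$. Then $P_{J_0}$ is a stopping set on $U\setminus U_X$, so $J_0\subseteq J$. Since $4|J|\le u\le6$, we have $J=J_0=\{V\}$ for some $V$.

Put $X'=X\cup X(V)$ and $K=U_{X'}$. The stopping set covers $K$ twice, so $\operatorname{cost}(X')=z(K)\le16$. Since $\rho(X')\ge3$, Lemma 7(i) gives $\rho(X')=3$ and $\operatorname{cost}(X')>15$. The last inequality says that $(1+p)(16-\|K\|)<1$.

By (3) and Lemma 6, no row of $X$ contains $\Delta_V$. So Lemma 8, with $w\in W$, gives a 3-frame $F\subseteq K$ with $X(F)=X'$. Then $(F,K)$ is a block of price greater than $p$, contrary to (S3).

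*Case $j=3$.* Now (5) and $4|J|\le u\le9$ force $|J|=2$ and $u>8$. Since $\rho(X\cup X_J)\ge j+|J|=5$, Lemma 7 gives
$$25\le5\rho(X\cup X_J)<5+u+\omega<26.\tag{6}$$

Let $r_1,r_2,r_3\in X$ be independent; they cover $Y$. Let $V\in J$. These three rows are not independent on $U\setminus U_V$. Otherwise $P_V$, followed by these rows and then by a row through the other class of $J$, would give six independent rows, contrary to (6).

So they contain a stopping set on $U\setminus U_V$. It has at least two members, because each $r_i$ contains $W$. Hence, for one fixed $i$, every column of $Y\setminus U_V$ lies in $r_i$ or in at least two of the three rows. The columns of $Y$ lying in at least two of them have $z$-weight at most $9-u$. Therefore $z(Y\setminus U_V)\le12-u$, that is,
$$z(Y\cap U_V)\ge2u-12.$$
This holds for both $V\in J$, so Lemma 7(ii) gives $\omega\le28-2u$. Then $5+u+\omega\le33-u<25$, contradicting (6). ∎

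If $p>0$, Lemmas 9 and 10 show that we still have a state after lowering $p$ to the next allowed value. This contradicts the choice of $p$. Hence $p=0$ and $z=\|\cdot\|$. By (S3) and Lemma 10,

$$\text{every heavy class in }U\text{ belongs to }\mathcal A,\text{ and no block has }K\subseteq U.\tag{7}$$

## 6. The set $U$ is empty

Suppose that $U\ne\emptyset$. Extend $P_{\mathcal A}$ to a maximal independent set $R$ of rows. It covers $U$. By Lemma 6, $R\cap X(V)=P_V$ for every $V\in\mathcal A$.

**Lemma 11.** Let $Q$ be a nonempty independent set of rows.

(a) $\|U_Q\|>4|Q|$.

(b) If $Q\subseteq R$, then $\|U_Q\|>5|Q|$.

*Proof.* Given $Q$, form a closed set $X$ by adding every $X(V)$, with $V\in\mathcal A$, that meets $Q$. Let $J$ be as in Lemma 7.

(a) Extend $Q$ by $i$ rows to a maximal independent subset of $X$. By (3), $\|U_X\|\le\|U_Q\|+3i$. Lemma 7(iii) and (iv) give $5(|Q|+i)<\frac54\|U_X\|$, and (a) follows.

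(b) It suffices to treat a nonempty $Q\subseteq R$ maximizing $5|Q|-\|U_Q\|$. By (3), such a $Q$ contains both or neither of the rows of each $P_V$. So $U_X=U_Q$. Also $J=\emptyset$, since otherwise adding $P_J$ to $Q$ would increase the maximized quantity by $10|J|-\omega>0$. Now Lemma 7(iv) gives (b). ∎

We identify the members of $R$ with their traces, which are distinct. For each other nonempty trace $s$, fix $R_s\subseteq R$ such that $R_s\cup\{s\}$ is a stopping set. Then $s\subseteq\bigcup R_s$ and $|R_s|\ge2$. Moreover,
$$\Bigl\|\bigcup R_s\Bigr\|\le4|R_s|+\tfrac12\|r\|\qquad\text{for every }r\in R_s.\tag{8}$$
Lemma 11(b) therefore gives $|R_s|\in\{2,3\}$.

Consider the components of the hypergraph on $R$ with edges $R_s$. Divide the weight of each column of $U$ equally among the components that cover it, and call the total that a component receives its *charge*. Since $\|U\|>5|R|$, some component $\Gamma$ has charge greater than $5|\Gamma|$. We show that this is impossible.

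Let $K=\bigcup\Gamma$, and let $X$ be the set of rows whose trace is a nonempty subset of $K$. As before, call $c\in K$ saturated if $X(c)\subseteq X$. Let $S$ be the set of saturated columns.

If a column is covered by no component other than $\Gamma$, then every trace through it either belongs to $\Gamma$ or is a trace $s$ with $R_s\subseteq\Gamma$. So that column is saturated. Consequently
$$\|K\|+\|S\|>10|\Gamma|.\tag{9}$$

### Case 1: $|\Gamma|=1$

Here $\Gamma$ contains no edge $R_s$. Its charge exceeds 4, so some column is covered only by $\Gamma$. All rows through this column have trace $K$. Thus $K$ is a class, it is heavy, and its rows have only one trace. This contradicts (7) and Lemma 6.

### Case 2: $|\Gamma|=2$

By (8) and Lemma 11, $10<\|K\|\le12$ and $\rho(X)=2$. By (9), $\|S\|>8$.

The rows of $X$ have $t\ge3$ distinct traces, and any two of them cover $K$. Hence $8t\ge(t-1)\|K\|$, so $t\le4$. The complements of these traces in $K$ are pairwise disjoint, and each meets $S$ because $\|S\|>8$. Choosing a saturated column from each complement gives a 2-frame $F$ with $X(F)=X$. So $(F,K)$ is a block, contrary to (7).

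### Case 3: $|\Gamma|=3$

There are four distinct traces $a_1,\dots,a_4\subseteq K$ that cover $K$ twice. This is clear if $\Gamma=R_s$ for some $s$. Otherwise $\Gamma=\{r_1,r_2,r_3\}$ with $R_s=\{r_1,r_2\}$ and $R_{s'}=\{r_2,r_3\}$, and we take $r_1,s,r_3,s'$.

By Lemma 11 and (9),
$$\|K\|=16-\eta\ \text{ with }\ 0\le\eta<1,\qquad \rho(X)=3,\qquad \|K\setminus S\|<2-2\eta.$$
We find a frame $F$ such that $(F,K)$ is a block, contrary to (7).

**Suppose that $K$ contains a heavy class $V$.** Then $V\in\mathcal A$. Also $V$ meets $S$, so $X(V)\subseteq X$. By Lemma 6, the set $W=K\setminus U_V$ has weight greater than 4, so it contains a saturated column $w$.

Every row through $w$ contains $W$. Otherwise $P_V$, that row, and one further row of $X$ would be independent. So no row through $w$ contains $\Delta_V$, since $\|W\|+\|\Delta_V\|>8$. At least two of the $a_i$ contain $w$. Lemma 8 now gives the required frame.

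**Suppose that $K$ contains no heavy class.** Let $D_{ij}$ be the set of columns lying in $a_i$ and $a_j$ but in neither of the other two traces. Call the nonempty sets $D_{ij}$ *cells*. The columns of $K$ outside the cells have weight at most $32-2\|K\|=2\eta$.

A row of $X$ that meets a cell contains it. For example, if $r$ met $D_{12}$ without containing it, then $a_3,a_4,r,a_1$ would be independent. So a cell that meets $S$ consists of saturated twins. In particular, every cell of weight at least $2-2\eta$ is saturated, and every cell has weight less than 5.

Call a perfect matching $\{ij,lm\}$ of $\{1,2,3,4\}$ *present* if $D_{ij}$ and $D_{lm}$ are both nonempty. Call it *saturated* if, in addition, both cells are saturated. At least two of the three matchings are present. Otherwise some $a_i$ would contain all cells but at most one, giving $16-\eta<8+5+2\eta$ and so $\eta>1$.

Call a trace of a row of $X$ *extra* if it is not one of the $a_i$. An extra trace $s$ cannot miss two cells that share an index. For example, if it missed the cells $D_{12}$ and $D_{13}$, then $s,a_4,a_2,a_3$ would be independent. But the cells it misses have total weight at least $8-3\eta>5$. Hence $s$ misses exactly the two cells of one present matching. Each of these cells has weight greater than $3-3\eta$, so that matching is saturated.

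Let $e_M$ be the weight of the set of rows whose trace is extra and misses the matching $M$, and let $e=\sum_M e_M$. For a present $M$, choose one column from each of its cells and count their incidences with $X$. This gives
$$\|X\|+e-2e_M\le16,\quad\text{with equality if and only if $M$ is saturated.}\tag{10}$$

- *Suppose $e=0$.* The saturated cells have total weight greater than $14-\eta>12$. Cells whose index pairs pairwise intersect either share an index or use only three indices, so they have total weight at most 12. Thus some matching is saturated. By (10), every present matching is saturated.
- *Suppose $e_M>0$ for some $M$.* Then $M$ is saturated, so (10) gives $e_{M'}\ge e_M>0$ for every present $M'$. Hence every present matching is saturated, and its two cells have total weight at least $8-3\eta$. Since $3(8-3\eta)>16-\eta$, exactly two matchings are present.

In both cases there are two saturated matchings such that every extra trace misses one of them and contains the cells of the other. Choose one column from each of their four cells. Every row of $X$ contains exactly two of these columns, and the pairs given by $a_1,\dots,a_4$ form a 4-cycle. This is the required 3-frame.

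### Case 4: $|\Gamma|\ge4$

We first determine the shape of $\Gamma$. Suppose that two edges share exactly one member and have $m$ members in total. Applying (8) to the common member shows that together they cover weight at most $4m+4$. By Lemma 11(b), $m\le3$. So both edges are pairs, and they cover weight at most 16.

*Suppose that all edges in $\Gamma$ are pairs.* A path $abcd$ would cover weight at most
$$\bigl(8+\tfrac12\|b\|\bigr)+\bigl(4+\tfrac12\|b\|+\tfrac12\|c\|\bigr)+\bigl(8+\tfrac12\|c\|\bigr)-\|b\|-\|c\|=20,$$
contrary to Lemma 11(b). Hence $\Gamma$ is a star.

*Suppose that some edge in $\Gamma$ is a triple.* An edge meeting a triple shares at least two members with it. So two triples that meet a third also meet each other. By connectivity, any two distinct triples in $\Gamma$ share two members, and every edge of size two lies in a triple.

If the triples have no common pair, then three of them have the form $abc,abd,acd$. By (8), these cover weight at most
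$$\|a\|+\tfrac32\bigl(12-\tfrac12\|a\|\bigr)\le20,$$
which is again impossible. So the triples have a common pair. An edge of size two meets this pair, hence lies in every triple, and so equals this pair.

In both situations $\Gamma$ consists of a *spine* $\Gamma_0$ of size $\sigma\in\{1,2\}$ and $q\ge4-\sigma$ other members, which we call *pages*. The only edge containing a page $r$ is $\Gamma_0\cup\{r\}$. The spine together with any $3-\sigma$ pages covers weight at most 16.

Let $Z=\bigcup\Gamma_0$, and let $\Delta$ be the set of columns lying in exactly one member of the spine. Lemma 11(b) gives $\|\Delta\|>4$; for $\sigma=2$, use $\|\Delta\|\ge2\|Z\|-16$. For a page $r$, put $E_r=r\setminus Z$. Every trace $s$ with $r\in R_s$ satisfies
$$s\setminus Z=E_r\qquad\text{and}\qquad\Delta\subseteq r\cup s.\tag{11}$$
Thus $2\|E_r\|+\|\Delta\|\le16$, and so $\|E_r\|<6$.

Adding $r$ to the spine and $3-\sigma$ other pages raises the covered weight from at most 16 to more than 20. Hence $\|E_r\|>4$. It follows that neither $r$ nor $s$ in (11) contains $\Delta$. It also follows that $\|Z\|<12$ when $\sigma=2$.

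Call a page $r$ *private* if some $c\in E_r$ lies in no other member of $R$. Every trace through such a $c$ is $r$ or a trace $s$ as in (11). So $c$ splits $\Delta$, with parts $\Delta\cap r$ and $\Delta\setminus r$. Also, $E_r$ consists of twins of $c$. By (7), each heavy class in $U$ lies in two members of $R$, so $\|E_r\|<5$.

There is at most one private page. Indeed, the columns $c,c'$ of two private pages would lie in no common row, by (11). Lemma 4 would then give $h\in\Delta$ such that every row through $h$ contains $c$ or $c'$. But some member of the spine contains $h$ and neither $c$ nor $c'$.

Each column outside $Z$ in a non-private page is shared with another page or with another component. So each non-private page $r$ accounts for at most $\|E_r\|/2<3$ of the charge outside $Z$. The charge of $\Gamma$ is therefore at most
$$\|Z\|+5+3(q-1).$$
If $\sigma=1$, then $q\ge3$, and this is at most $10+3q\le5(1+q)$. If $\sigma=2$, then $q\ge2$, and this is at most $14+3q\le5(2+q)$. Both contradict the choice of $\Gamma$.

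All four cases are impossible, so $U=\emptyset$. Then (S1) reads $5\rho(H)\ge8N/k$, which proves Theorem 3. ∎
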